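\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}
\newtheorem{Notation}[theo]{Notation}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\H{\mathbb H}
\def\T{\mathbb T}
\def\PP{\mathcal P}
\def\CC{\mathcal C}
\def\OO{\mathcal O}
\def\X{\widehat X}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Orbit measures and symplectic arrays]{Orbit measures, complete symplectic Gelfand--Tsetlin arrays and determinantal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defosseux proved that, under an orbit measure of a unitary or orthogonal group, the spectra of the minors form a uniform Gelfand--Tsetlin array. For the symplectic group they give only every second row of such an array. We give a closed formula for the other rows, and prove that the completed array is uniform for every orbit. Its entries are action variables on a dense open subset of each regular orbit. They form a determinantal process for a large class of ensembles, which may carry an external source.
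\vspace{0.3cm}\\
{\sc R\'esum\'e.} Pour le groupe symplectique, les mineurs d'une matrice ne fournissent qu'une ligne sur deux d'un tableau de Gelfand--Tsetlin. Nous donnons une formule explicite pour les autres lignes. Le tableau complet est uniforme sous toute mesure orbitale. Il fournit des variables d'action, ainsi que des processus d\'eterminantaux, m\^eme en pr\'esence d'une source ext\'erieure.
\end{abstract}
\maketitle

\section{Introduction}

The eigenvalues of the nested minors of a Hermitian matrix interlace, so they can be arranged in a triangular array. In 1950, Gelfand and Tsetlin used integer arrays of this shape to label bases of representations of the unitary and orthogonal groups. In 1983, Guillemin and Sternberg \cite{GS} showed that, for these groups, the eigenvalues of the minors are action variables on the coadjoint orbits. In random matrix theory, Baryshnikov \cite{Bar} proved that the array of a unitarily invariant matrix is uniform given its top row, and Johansson and Nordenstam \cite{JN} that it is determinantal in the Gaussian case.

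Defosseux \cite{D} treated the three families of classical compact groups together. Her Theorem 3.4 gives the law of the minors under an orbit measure, and her Theorem 6.3 shows that they are determinantal for a large class of invariant ensembles. The first of these has an exception. A symplectic array has $2n$ rows, indexed by $\frac12,1,\frac32,\dots,n$, and the minors of an $n\times n$ quaternionic matrix account for the integer rows only. Their law is a projection of the uniform measure, and the other rows enter that law as auxiliary variables.

We remove this exception. We define the half-integer rows as explicit continuous functions of the matrix, and prove that the whole array is uniform on the symplectic Gelfand--Tsetlin polytope, for every orbit. The diagonal of the matrix is a linear function of the completed array. For this reason the determinantal theorem extends in two directions: to all $2n$ rows, and to ensembles with an external source, which are not invariant.

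The construction is as follows. View the matrix as a $2n\times2n$ complex one. Its minors of odd order are the obvious source for the missing rows, but their eigenvalues have the wrong law. We use instead the even part of the characteristic polynomial of such a minor. Together with the two neighbouring minors, it defines a hyperelliptic curve whose branch points are all real. The missing entries are integrals along the real ovals of this curve.

There are two parts. The first contains the statements and their use in random matrix theory. In section 2 we define the array and state the main results, Theorems \ref{main} and \ref{action}. In section 3 we deduce the determinantal property, with a double contour integral for the kernel in the Gaussian case. The second part proves the two main theorems. Section 4 describes the curve, section 5 the Hamiltonian flows attached to it, and section 6 the image of the orbit measures.

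Several authors have looked for a symplectic version of the Gelfand--Tsetlin construction. Molev \cite{Mo} built a basis labelled by the arrays. Starting from it, Harada \cite{Ha} found an integrable system on the generic orbits. Her functions differ from ours, and they are not shown to generate a torus action or to fill a polytope. The polynomials we start from are classical counterparts of the generators of a limit shift of argument algebra, studied by Molev and Yakimova \cite{MY} and by Rybnikov and Zavalin \cite{RZ}; their commutation is therefore not new. In \cite{RZ} the joint spectrum of that algebra is labelled by arrays through a deformation, with no formula for the labels.

The existence of dense toric charts on the orbits of any compact group is known. It is due to Harada and Kaveh \cite{HK} for integral orbits and to Hoffman and Lane \cite{HL} in general; see also Crooks and Pound \cite{CP}. The maps there are limits of gradient flows along toric degenerations, and are not given by formulas. To our knowledge, the map below is the first explicit one for the symplectic group, and the first shown to complete the spectra of the minors. The idea of writing actions as integrals over spectral intervals comes from Flaschka and McLaughlin \cite{FM}, and Lemma \ref{winding} is a form of the Abel linearisation of finite gap theory.

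\begin{Notation}
We write $|x|$ for the sum of the coordinates of a vector $x$, and $\sigma=\diag(1,-1)$. We let $\As(t)=\arcsin t$ for $-1\le t\le1$, $\As(t)=\pi/2$ for $t>1$ and $\As(t)=-\pi/2$ for $t<-1$. Results of \cite{D} are numbered as in its arXiv version of October 2008.
\end{Notation}

\part{\sc Random matrices}

\section{Minors and Gelfand--Tsetlin polytopes}

\subsection{The integer rows}
Let $J$ be the $2n\times2n$ block diagonal matrix with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. We denote by $\PP_n$ the space $\PP_n(\H)$ of \cite{D}, that is, the $2n\times 2n$ Hermitian matrices $M$ such that $M^t=-JMJ^{-1}$. It carries the scalar product $\langle M,N\rangle=\frac12\tr(MN)$, and the compact symplectic group $U_n(\H)$ acts on it by conjugation. Each orbit contains exactly one matrix
$$\Omega(\lambda)=\diag(\lambda_1,-\lambda_1,\dots,\lambda_n,-\lambda_n),\qquad \lambda\in\CC_n=\{\lambda_1\ge\dots\ge\lambda_n\ge0\}.$$
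We write $\OO_\lambda$ for this orbit and call $\lambda$ the radial part of its elements. The orbit measure is the law of $U\Omega(\lambda)U^*$ for a Haar distributed $U\in U_n(\H)$. We call $\lambda$ regular if $\lambda_1>\dots>\lambda_n>0$, and we let
$$d_n(\lambda)=\prod_{i<j}\frac{\lambda_i^2-\lambda_j^2}{\rho_i^2-\rho_j^2}\prod_{i}\frac{\lambda_i}{\rho_i},\qquad \rho_i=n+1-i.$$

Let $M_{[r]}$ be the upper left $r\times r$ submatrix of $M$, and $\pi_k(M)=M_{[2k]}\in\PP_k$. We denote by $X^{(k)}(M)$ the radial part of $\pi_k(M)$, and set $X=(X^{(1)},\dots,X^{(n)})$.

Given $x=(x^{(1)},\dots,x^{(n)})$ with $x^{(k)}\in\CC_k$, put
$$a^k_j=\max(x^{(k)}_{j+1},x^{(k-1)}_j),\qquad b^k_j=\min(x^{(k)}_j,x^{(k-1)}_{j-1}),\qquad 1\le j\le k\le n,$$
with the conventions $x^{(k)}_{k+1}=0$ and $x^{(k)}_0=+\infty$.

\begin{defn}
The polytope $GT_n(\lambda)$ is the set of arrays $(x^{(\frac12)},x^{(1)},\dots,x^{(n)})$, with $x^{(k-\frac12)},x^{(k)}\in\CC_k$ and $x^{(n)}=\lambda$, such that $a_j^k\le x_j^{(k-\frac12)}\le b_j^k$ for all $j\le k$.
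\end{defn}

These inequalities say that consecutive rows interlace. Once the integer rows $x$ are fixed, the other rows range over the box $Q(x)=\prod_{j\le k}[a_j^k,b_j^k]$. The uniform measure on $GT_n(\lambda)$ is the normalised Lebesgue measure of its affine hull. We will use the following result.

\begin{theo}[{\cite[Theorem 3.4 and Lemma 3.7]{D}}]\label{def}
For every $\lambda\in\CC_n$, the law of $X$ under the orbit measure of $\OO_\lambda$ is the law of the integer rows under the uniform measure on $GT_n(\lambda)$. For regular $\lambda$, this polytope has dimension $n^2$ and volume $d_n(\lambda)$.
\end{theo}

\subsection{The half-integer rows}
We define real polynomials $P_k,D_k,q_k$ by $P_0=1$ and
\begin{gather*}
P_k(z^2)=\det(z-M_{[2k]}),\qquad D_k=P_kP_{k-1},\\
q_k(z^2)=-\tfrac12\big(\det(z-M_{[2k-1]})+\det(-z-M_{[2k-1]})\big).
\end{gather*}
Take $x=X(M)$. Cauchy's interlacing theorem gives $a^k_j\le b^k_j$. If $a_j^k<s<b_j^k$, exactly $2j-1$ zeros of $D_k$ exceed $s^2$ and none equals $s^2$, so that $D_k(s^2)<0$.

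\begin{defn}\label{half}
For $M\in\PP_n$ and $1\le j\le k\le n$, we let
$$X_j^{(k-\frac12)}(M)=\frac{a_j^k+b_j^k}2+\frac{(-1)^{j-1}}{\pi}\int_{a_j^k}^{b_j^k}\As\bigg(\frac{q_k(s^2)}{\sqrt{-D_k(s^2)}}\bigg)\,ds .$$
We call $\X=(X^{(\frac12)},X^{(1)},X^{(\frac32)},\dots,X^{(n)})$ the complete array of $M$.
\end{defn}

Since $|\As|\le\pi/2$, the map $\X$ sends $\OO_\lambda$ into $GT_n(\lambda)$. It is continuous on $\PP_n$ by dominated convergence. Our main result is the following. It is proved in section 6.

\begin{theo}\label{main}
Let $\lambda\in\CC_n$.

$(i)$ If $M=U\Omega(\lambda)U^*$ with $U$ Haar distributed, then $\X(M)$ is uniformly distributed on $GT_n(\lambda)$. In particular $\X(\OO_\lambda)=GT_n(\lambda)$.

$(ii)$ For every $M\in\PP_n$ and $k\le n$,
$$M_{2k-1,2k-1}=2|X^{(k-\frac12)}(M)|-|X^{(k)}(M)|-|X^{(k-1)}(M)|,$$
where $|X^{(0)}|=0$.
\end{theo}

\begin{rem}
The eigenvalues of $M_{[2k-1]}$ are used in \cite{D} to check the interlacing, but they do not satisfy $(i)$. Take $n=2$ and $\lambda=(\theta,0)$, and write $\beta=X^{(1)}$, $m=M_{33}$. By the theorem, $X^{(\frac32)}_1=(\theta+\beta+m)/2$ is uniform on $[\beta,\theta]$ given $\beta$. On the other hand, Lemma \ref{schur} below gives $\det(z-M_{[3]})=z(z^2-mz-\theta\beta)$. The largest zero $\mu$ satisfies $m=\mu-\theta\beta/\mu$, so its conditional density on $[\beta,\theta]$ is proportional to $1+\theta\beta/\mu^2$.
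\end{rem}

\subsection{Action variables}
The orbits are the symplectic leaves of the Lie--Poisson structure of $\PP_n$. We normalise it so that the Hamiltonian flow of a function $f$ is $\dot M=i[\nabla f,M]$. For regular $\lambda$, let $\mathcal B$ be the set of interior points of $GT_n(\lambda)$ such that $x^{(k)}_{j+1}\ne x^{(k-1)}_j$ for all $1\le j<k\le n$. Let $\OO^\circ=\OO_\lambda\cap\X^{-1}(\mathcal B)$. The next theorem, also proved in section 6, is a symplectic counterpart of the theorem of Guillemin and Sternberg.

\begin{theo}\label{action}
Let $\lambda$ be regular. The set $\OO^\circ$ is open and of full measure in $\OO_\lambda$. On it, the $n^2$ entries of $X^{(\frac12)},X^{(1)},\dots,X^{(n-\frac12)}$ are real analytic, they Poisson commute, and their flows are $2\pi$-periodic. The resulting action of $(\R/2\pi\Z)^{n^2}$ is simply transitive on each fibre of $\X:\OO^\circ\to\mathcal B$.
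\end{theo}

\section{Interlaced determinantal processes}

We attach to a random matrix $M$ in $\PP_n$ the point process
$$\Xi=\sum_{r=1}^{2n}\sum_{i=1}^{\lceil r/2\rceil}\delta_{(r,\,X_i^{(r/2)}(M))}$$
on $\{1,\dots,2n\}\times\R_+$. The reference measure is the product of the counting and Lebesgue measures. We fix $\alpha\in\R^n$ and let $a=\max_k|\alpha_k|$.

\begin{defn}
A random matrix belongs to the class $\mathcal K(\alpha)$ if its law is proportional to $e^{\langle M,\Omega(\alpha)\rangle}\nu(dM)$, where $\nu$ is an invariant probability measure whose radial part has a density on $\CC_n$ proportional to $d_n(\lambda)\det(\psi_i(\lambda_j))_{n\times n}$. The functions $\psi_i(x)(1+x)^{2n}e^{ax}$ are assumed integrable on $\R_+$.
\end{defn}

Let $\gamma_{2k-1}=\alpha_k$, $\gamma_{2k}=-\alpha_k$ and $\Pi_r(u)=\prod_{l\le r}(u-\gamma_l)$. For $0\le r,s\le2n$ we put
$$\phi_{r,s}(x,y)=\frac{1_{\{y>x\}}}{2\pi i}\oint e^{u(y-x)}\frac{\Pi_r(u)}{\Pi_s(u)}\,du,$$
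where the contour surrounds all the $\gamma_l$. This vanishes for $r\ge s$. For $r<s$, it is the convolution of the kernels $\phi_{l-1,l}(x,y)=e^{\gamma_l(y-x)}1_{\{y>x\}}$, $r<l\le s$. We set $\Psi_i^{2n}=\psi_i$ and $\Psi^r_i(x)=\int\phi_{r,2n}(x,z)\psi_i(z)\,dz$ for $r<2n$.

\begin{theo}\label{det}
If $M$ belongs to $\mathcal K(\alpha)$, the matrix $A_{li}=\Psi_i^{2l-2}(0)$, $1\le l,i\le n$, is invertible, and $\Xi$ is determinantal with kernel
\begin{equation}\label{kernel}
K((r,x),(s,y))=-\phi_{r,s}(x,y)+\sum_{i,l=1}^n\Psi_i^r(x)(A^{-1})_{il}\,\phi_{2l-2,s}(0,y).
\end{equation}
\end{theo}

\begin{proof}
By Theorem \ref{main}$(i)$, the density of $\X$ under $\nu$ is proportional to $\det(\psi_i(x^{(n)}_j))$ on the cone of interlacing arrays. By Theorem \ref{main}$(ii)$,
$$\langle M,\Omega(\alpha)\rangle=\sum_{k=1}^n\alpha_kM_{2k-1,2k-1}=\sum_{r=1}^{2n}\gamma_r\big(|X^{(r/2)}|-|X^{((r-1)/2)}|\big).$$
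For decreasing vectors $x,y$ of the same length, the indicator of $y_1>x_1>y_2>\cdots$ equals $\det(1_{\{y_j>x_i\}})$ almost everywhere. So the density of $\X(M)$ is proportional to
\begin{equation}\label{product}
\det(\psi_i(x_j^{(n)}))\prod_{r=1}^{2n}\det\big(\phi_{r-1,r}(x_i^{((r-1)/2)},x_j^{(r/2)})\big),
\end{equation}
where, for odd $r$, the row $x^{((r-1)/2)}$ is completed by a zero. By the Cauchy--Binet identity, the integral of (\ref{product}) is $\det A$, which is therefore nonzero.

We now use the Eynard--Mehta theorem \cite{EM}, \cite[Proposition 2.13]{Jo}, in the following form. Suppose that $2n$ levels of $n$ points in a measure space have a density proportional to $\det(\psi_i(x^{2n}_j))\prod_r\det(g_r(x_i^{r-1},x_j^r))$, where the points $x^0_l=\partial_l$ are fixed and all convolutions converge absolutely. Then they are determinantal. The kernel is (\ref{kernel}), with $\phi_{r,s}$ replaced by $g_{r,s}=g_{r+1}*\dots*g_s$, and $\phi_{2l-2,s}(0,\cdot)$ by $g_{0,s}(\partial_l,\cdot)$, also in the definitions of $\Psi$ and $A$.

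We apply it to $\R_+\sqcup\{\partial_1,\dots,\partial_n\}$, where each $\partial_l$ has mass one. We take $g_r=\phi_{r-1,r}$ on $\R_+^2$, $g_r(\partial_l,\partial_l)=1$ for $r\le2l-2$, and $g_{2l-1}(\partial_l,y)=\phi_{2l-2,2l-1}(0,y)$ for $y\in\R_+$. All other values of $g_r$ are zero, and $\psi_i(\partial_l)=0$. Level $r$ then consists of the $\partial_l$ with $l>\lceil r/2\rceil$ and of $\lceil r/2\rceil$ real points. The real points have the density (\ref{product}), and $g_{0,s}(\partial_l,y)=\phi_{2l-2,s}(0,y)$ for real $y$.
\end{proof}

Taking $\alpha=0$ and keeping the even levels gives back the quaternionic case of \cite[Theorem 6.3]{D}. The basic example with a source is the following. Its unitary analogue was studied in \cite{AMW,FF}. Measures of the type (\ref{product}) are familiar from particle systems with a wall \cite{BFPSW,WW}; what is new here is that they describe functions of the matrix itself.

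\begin{cor}
Let $G$ be a standard Gaussian variable in $\PP_n$ and $M=G+\Omega(\alpha)$. Then $\Xi$ is determinantal and, for $a<c'<c$, its kernel $K((r,x),(s,y))$ is
$$-\phi_{r,s}(x,y)+\frac1{(2\pi i)^2}\int_{c+i\R}dv\oint_{|u|=c'}du\;\frac{e^{v^2/2-vx}}{e^{u^2/2-uy}}\,\frac{\Pi_r(v)}{\Pi_s(u)}\,\frac{2v}{v^2-u^2}.$$
\end{cor}

\begin{proof}
The radial part of $G$ has a density proportional to $d_n(\lambda)^2\prod_je^{-\lambda_j^2/2}$. So $M$ belongs to $\mathcal K(\alpha)$, and we may take $\psi_i(x)$ proportional to $e^{-x^2/2}$ times the Hermite polynomial of degree $2i-1$. With a suitable normalisation, for $0\le r\le 2n$,
$$\Psi_i^r(x)=\frac1{2\pi i}\int_{c+i\R}e^{v^2/2-vx}\,v^{2i-1}\frac{\Pi_r(v)}{\Pi_{2n}(v)}\,dv .$$
Write $\Pi_{2l}(u)=\Theta_l(u^2)$ and $\Theta=\Theta_n$. For $x=0$ and even $r$ the integrand is odd, so the integral is half of the integral along a large circle. Hence $A_{li}=(\Theta_{l-1},U^{i-1})$, where
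$$(f,g)=\frac1{4\pi i}\oint e^{U/2}f(U)g(U)\frac{dU}{\Theta(U)}.$$
This pairing is nondegenerate on entire functions modulo $\Theta$. The function $k(U,V)=\sum_{i,l}V^{i-1}(A^{-1})_{il}\Theta_{l-1}(U)$ satisfies $(k(\cdot,V),g)=g(V)$ for all polynomials $g$ of degree less than $n$. By Cauchy's formula, so does
$$\tilde k(U,V)=2e^{-U/2}\,\frac{\Theta(V)-\Theta(U)}{V-U}.$$
Thus $k-\tilde k$ is divisible by $\Theta(U)$. The sum in (\ref{kernel}) equals
$$\frac1{(2\pi i)^2}\int dv\oint du\;e^{v^2/2-vx+uy}\,\frac{v\,\Pi_r(v)}{\Theta(v^2)\Pi_s(u)}\,k(u^2,v^2).$$
As $\Pi_s(u)$ divides $\Theta(u^2)$, we may replace $k$ by $\tilde k$, and then drop the term $\Theta(u^2)$ from $\tilde k$.
\end{proof}

\part{\sc Orbit measures}

\section{The curve attached to three consecutive minors}

Sections 4 and 5 deal with the last step, $k=n$. They apply to the other steps on replacing $M$ by $\pi_k(M)$. We write
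$$\lambda=X^{(n)},\quad y=X^{(n-\frac12)},\quad\beta=X^{(n-1)},\quad m=M_{2n-1,2n-1},$$
and we drop the index $n$ from $a_j^n,b_j^n,D_n,q_n$. We use the variable $\zeta=z^2$. For a polynomial $w$, we denote by $\bar w$ the polynomial with conjugate coefficients.

\subsection{The Schur complement}
Let $G(z)=(z-M)^{-1}$, let $g(z)$ be its lower right $2\times2$ block, and let $S(z)=P_{n-1}(z^2)\,g(z)^{-1}$. These last two matrices do not change when $M$ is conjugated by the subgroup $U_{n-1}(\H)$.

\begin{lem}\label{schur}
There are a real monic polynomial $p$ of degree $n-1$ and a complex polynomial $w$ of degree at most $n-1$ such that
$$S(z)=\begin{pmatrix}zp(\zeta)-q(\zeta)&-\bar w(\zeta)\\-w(\zeta)&zp(\zeta)+q(\zeta)\end{pmatrix},\qquad g(z)=\frac{\adj S(z)}{P_n(\zeta)}.$$
The diagonal entries of $S$ are the characteristic polynomials of the submatrices of $M$ obtained by deleting the index $2n$, respectively $2n-1$. The coefficient of $\zeta^{n-1}$ in $q$ is $m$, and
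\begin{equation}\label{R}
R:=D+q^2=\zeta p^2-w\bar w .
\end{equation}
\end{lem}

\begin{proof}
Write $M=\left(\begin{smallmatrix}N&V\\V^*&C\end{smallmatrix}\right)$ with $N=\pi_{n-1}(M)$. Schur's formulas give
$$S(z)=\det(z-N)\big(z-C-V^*(z-N)^{-1}V\big)$$
and $\det g=P_{n-1}/P_n$. So $S$ is a polynomial matrix, Hermitian for real $z$, with the stated diagonal entries and with $\det S=D$. It has the expansion $z^{2n-1}I-z^{2n-2}C+\cdots$. The relation $M^t=-JMJ^{-1}$ gives $g(-z)=-\adj g(z)$, hence $S(-z)=-\adj S(z)$. This means that the trace of $S$ is odd and its traceless part is even. The lemma follows, (\ref{R}) being the identity $\det S=D$.
\end{proof}

\subsection{Reality of the branch points}
We call $M$ \emph{separated} if the $2n-1$ numbers $\lambda_i,\beta_j$ are distinct and positive. The intervals $I_j=[a_j^2,b_j^2]$ are then disjoint and have positive length. Their endpoints are $a_n^2=0$ and the zeros of $D$, which are simple. We have $D\le0$ on the $I_j$, and $D>0$ on the rest of $\R_+$. For $0\le t\le1$ let $R_t=D+t^2q^2$. It is monic of degree $2n-1$.

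\begin{lem}\label{bands}
Let $M$ be separated. The polynomial $\zeta R_t$ has exactly two zeros in each $I_j$, counted with multiplicity, and no other zero. They bound an interval $B_j(t)\subset I_j$, which contains a zero $\mu_j$ of $\zeta p$. For $t<1$, no $B_j(t)$ is reduced to a point. Finally, $a_j<y_j<b_j$ if and only if $B_j:=B_j(1)$ is not reduced to a point.
\end{lem}

\begin{proof}
The zeros of $S_{11}$ interlace with the spectrum of $M$ and with that of $N$, and so do the zeros of $S_{22}$. Hence, for $j<n$, the $j$-th largest zero of each lies in $[a_j,b_j]$, and the $n$-th is at most $b_n$. Both polynomials thus have the sign $(-1)^j$ on $(b_{j+1},a_j)$ and are positive on $(b_1,\infty)$. The same holds for their mean $zp(z^2)$, so $p$ has a zero $\mu_j\in I_j$ for each $j<n$. Put $\mu_n=0$.

By (\ref{R}), $R_t(\mu_j)\le R(\mu_j)=-|w(\mu_j)|^2\le0$. On the other hand $R_t\ge D>0$ on $\R_+\setminus\bigcup I_j$. So $R_t$ has at least two zeros in $I_j$ for $j<n$, one on each side of $\mu_j$ in the wide sense, and at least one in $I_n$. Its degree leaves room for no other.

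Suppose that $t<1$ and $B_j(t)=\{\mu_j\}$. Then $R_t=(1-t^2)D+t^2R$ vanishes at $\mu_j$, where both terms are nonpositive. So $D(\mu_j)=0$ and $tq(\mu_j)=0$. This forces $j<n$ and $R_t'(\mu_j)=D'(\mu_j)\ne0$, whereas $\mu_j$ should be a double zero.

If $B_j$ has an interior, then $|q|<\sqrt{-D}$ there, so $a_j<y_j<b_j$. Otherwise $|q|\ge\sqrt{-D}>0$ on the interior of $I_j$. The integrand of Definition \ref{half} is then a constant $\pm\pi/2$, and $y_j$ is $a_j$ or $b_j$.
\end{proof}

\subsection{The half-integer row as a period}
Let $\eta_t$ be the square root of $\zeta R_t$ which is holomorphic off $\bigcup_jB_j(t)$ and equivalent to $\zeta^n$ at infinity. Let $\eta=\eta_1$. Choose disjoint, positively oriented contours $\Gamma_j$, each close to $I_j$ and surrounding it. When $\zeta R$ has simple zeros, we define, for $f$ bounded on $B_j$,
$$\ell_j(f)=\frac{(-1)^{j-1}}{2\pi}\int_{B_j}\frac{f(\zeta)\,d\zeta}{\sqrt{-\zeta R(\zeta)}}.$$
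The boundary values of $\eta$ from above and below on $B_j$ are $\pm i(-1)^{j-1}\sqrt{-\zeta R}$. So, if $f$ is holomorphic and bounded near $I_j$ off $B_j$, with boundary values $f_\pm$,
\begin{equation}\label{collapse}
\frac1{4\pi i}\oint_{\Gamma_j}\frac{f\,d\zeta}{\eta}=\ell_j\Big(\frac{f_++f_-}2\Big).
\end{equation}
Let $\mathcal V$ be the space of real polynomials of degree at most $n-1$. An element of $\mathcal V$ killed by all the $\ell_j$ vanishes somewhere in each $B_j$, so it is zero. Thus $\ell_1,\dots,\ell_n$ is a basis of the dual of $\mathcal V$.

\begin{lem}\label{period}
On the set of separated matrices, $y_j$ is a real analytic function of $(\lambda,\beta,q)$, and $2|y|=|\lambda|+|\beta|+m$. Where $\zeta R$ has simple zeros, the partial differential of $y_j$ with respect to $q\in\mathcal V$ is $\ell_j$.
\end{lem}

\begin{proof}
For $s^2$ in the interior of $I_j$, we have at that point
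$$\As\big(q/\sqrt{-D}\big)=\int_0^1\frac{q}{\sqrt{-R_t}}\,1_{\{R_t<0\}}\,dt .$$
We integrate in $s$, use Fubini's theorem, and apply (\ref{collapse}) to $R_t$ for $t<1$. This gives
\begin{equation}\label{contour}
y_j=\frac{a_j+b_j}2+\frac1{4\pi i}\int_0^1dt\oint_{\Gamma_j}\frac{q\,d\zeta}{\eta_t}.
\end{equation}
The contours can be kept fixed locally and $\eta_t$ does not vanish on them, which proves analyticity. At infinity $q/\eta_t=m/\zeta+O(\zeta^{-2})$, so the last terms of (\ref{contour}) add up to $m/2$. Moreover $\sum_j(a_j+b_j)=|\lambda|+|\beta|$. Finally, for fixed $D$,
$$\frac{\partial}{\partial q}\Big(\frac q{\eta_t}\Big)=\frac{D}{R_t\eta_t}=\frac{\partial}{\partial t}\Big(\frac t{\eta_t}\Big).$$
So a variation $\delta q$ changes $y_j$, at first order, by $\frac1{4\pi i}\oint_{\Gamma_j}\delta q\,d\zeta/\eta=\ell_j(\delta q)$.
\end{proof}

\section{Hamiltonian flows}

\subsection{The equations of motion}
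The gradient of a function of $\pi_k(M)$ lies in $\PP_k$. Its flow therefore conjugates $M$ by a path in $U_k(\H)$, and projects under $\pi_k$ to its flow on $\PP_k$. Such a function Poisson commutes with every $U_k(\H)$-invariant function. In particular, the flow of a $U_k(\H)$-invariant function fixes $\pi_k(M)$.

\begin{lem}\label{flow}
Let $v>\lambda_1^2$. Along the flow of the function $M\mapsto q(v)$, the polynomials $P_n$, $P_{n-1}$ and $q$ are constant, and
\begin{equation}\label{wdot}
\dot w(\zeta)=-2i\,\frac{vp(v)w(\zeta)-\zeta p(\zeta)w(v)}{v-\zeta}.
\end{equation}
\end{lem}

\begin{proof}
The polynomial $P_n$ is constant on orbits, and $N$ is fixed by the remark above. Let $u=\sqrt v$ and $E=\Omega(0,\dots,0,1)$. By Lemma \ref{schur}, $q(v)/P_n(v)=\frac12\tr(EG(\pm u))$. The gradient of this function is $\frac12\big(G(u)EG(u)+G(-u)EG(-u)\big)$, which does belong to $\PP_n$. As $[G(u)EG(u),M]=[E,G(u)]$, the flow of $q(v)$ is
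$$\dot M=\tfrac i2P_n(v)\,[E,G(u)+G(-u)].$$
We have $\dot G(z)=G(z)\dot MG(z)$ and $G(z)G(u)=(G(z)-G(u))/(u-z)$. Taking the lower right block gives $\dot g=i(F\sigma g-g\sigma F)$, where
$$F=\frac{P_n(v)}2\Big(\frac{g(u)}{u-z}-\frac{g(-u)}{u+z}\Big)=\frac1{v-\zeta}\begin{pmatrix}vp(v)+zq(v)&z\bar w(v)\\zw(v)&vp(v)-zq(v)\end{pmatrix}.$$
Hence $\dot S=i(\sigma FS-SF\sigma)$. Both diagonal entries of this matrix are equal to $iz\big(\bar w(\zeta)w(v)-w(\zeta)\bar w(v)\big)/(v-\zeta)$, so $\dot q=0$. Its lower left entry gives (\ref{wdot}).
\end{proof}

It follows that the coefficients of all the $P_k$ and $q_k$ Poisson commute. Indeed, those of $q_k$ commute with each other by the lemma. They are functions of $\pi_k(M)$, while $P_l$ for $l\ge k$ and $q_l$ for $l>k$ are $U_k(\H)$-invariant. The same argument applies to the coefficients of $P_k$ in place of those of $q_k$.

\subsection{Winding numbers}
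The following lemma is the main step of the proof.

\begin{lem}\label{winding}
Let $M$ be separated, and suppose that $\zeta R$ has simple zeros. Let $H=\sum_j\tau_jy_j+h$, where $\tau\in\R^n$ and $h$ is a smooth function of $\pi_{n-1}(M)$. If the trajectory of $H$ starting at $M$ returns to $M$ at time $1$, then $\tau\in2\pi\Z^n$.
\end{lem}

\begin{proof}
Functions of $\pi_{n-1}(M)$ do not move $S$. By Lemmas \ref{period} and \ref{flow}, $D$ and $q$ are therefore constant along the trajectory, and so are $R$ and the $\ell_j$. On the interior of $B_j$, (\ref{R}) gives $|w|^2>\zeta p^2$. So $w$ does not vanish there, and $|\zeta p/w|\le\sqrt\zeta$. By (\ref{wdot}), $\dot w/w$ is bounded on $B_j$ for each of the flows of Lemma \ref{flow}, uniformly over all matrices with the given $D$ and $q$ in the orbit. We first show that, for the flow of $q(v)$,
\begin{equation}\label{abel}
\sum_{j=1}^n\ell_j\Big(r\,\frac{\dot w}w\Big)=-i\,r(v),\qquad r\in\mathcal V.
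\end{equation}

Write $B_j=[e_j,e_j']$. We have
$$\frac{\zeta p}{\eta}=\prod_{j=1}^n\frac{\zeta-\mu_j}{\sqrt{(\zeta-e_j)(\zeta-e_j')}},\qquad\mu_j\in B_j .$$
For nonreal $\zeta$, the argument of the $j$-th factor is at most, in absolute value, half the angle under which $B_j$ is seen from $\zeta$. These angles add up to less than $\pi$. For real $\zeta$ outside the $B_j$, each factor is positive. So $\zeta p/\eta$ has a positive real part off $\bigcup B_j$, and $|\zeta p+\eta|\ge|\eta|>0$ there. Since $(\zeta p-\eta)(\zeta p+\eta)=\zeta w\bar w$, the function
$$\chi=\frac{\zeta p-\eta}{w}=\frac{\zeta\bar w}{\zeta p+\eta}$$
is holomorphic off $\bigcup B_j$. It is bounded at infinity. It is also bounded near an endpoint $e$ of $B_j$. This is clear if $ep(e)\ne0$. Otherwise $\zeta\bar w$ vanishes at $e$, and $|\chi|\le|\zeta\bar w/\eta|$ tends to zero. On the interior of $B_j$, the mean of its two boundary values is $\zeta p/w$.

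Now let
$$f(\zeta)=-2i\,r(\zeta)\,\frac{vp(v)-w(v)\chi(\zeta)}{v-\zeta}.$$
By (\ref{wdot}), $(f_++f_-)/2=r\dot w/w$. By (\ref{collapse}), the left side of (\ref{abel}) is thus $\frac1{4\pi i}\sum_j\oint_{\Gamma_j}f\,d\zeta/\eta$. Outside the contours, $f/\eta$ is $O(\zeta^{-2})$ at infinity and its only possible pole is $v$. As $vp(v)-w(v)\chi(v)=\eta(v)$, the residue there is $2ir(v)$. The sum is $\frac1{4\pi i}(-2\pi i)\,2ir(v)$, which proves (\ref{abel}).

The evaluations at points $v>\lambda_1^2$ span the dual of $\mathcal V$, so we can write $\sum_j\tau_j\ell_j(r)=\sum_ic_i\,r(v_i)$ for all $r\in\mathcal V$. By Lemma \ref{period}, along the trajectory of $H$ the matrix $S$ moves as under the Hamiltonian $\sum_ic_i\,q(v_i)$. Hence (\ref{abel}) gives, at every time,
$$\sum_j\ell_j\Big(r\,\frac{\dot w}w\Big)=-i\sum_j\tau_j\ell_j(r).$$
For $\zeta$ in the interior of $B_j$, the path followed by $w(\zeta)$ is a loop which avoids zero. Its winding number $\nu_j$ does not depend on $\zeta$, by continuity. Integrating over the time interval $[0,1]$, we obtain $2\pi i\sum_j\nu_j\ell_j(r)=-i\sum_j\tau_j\ell_j(r)$ for all $r\in\mathcal V$. The $\ell_j$ are independent, so $\tau_j=-2\pi\nu_j$.
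\end{proof}

\section{Images of the orbit measures}

\subsection{The regular fibres}
In this paragraph $\lambda$ is regular. Let $\OO'$ be the open set of the $M\in\OO_\lambda$ such that every $\pi_k(M)$ is separated. On $\OO'$, the entries of $\X$ are analytic functions of the coefficients of the $P_k$ and $q_k$, so they Poisson commute. Their flows are complete, because they preserve the fibres of $X$, which are compact.

By Lemma \ref{bands}, $\OO^\circ$ is the subset of $\OO_\lambda$ where all the polynomials $\zeta D_k$ and $\zeta(D_k+q_k^2)$ have simple zeros. It is not empty. Indeed, let $L$ be a real Jacobi matrix with spectrum $\lambda$ and nonzero off-diagonal entries, and take $M=L\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The spectra of the minors of $L$ are positive and interlace strictly, so $M\in\OO'$. Exchanging the indices $2k-1$ and $2k$ for all $k$ fixes $M$, so every $q_k$ is zero by Lemma \ref{schur}. Thus $M\in\OO^\circ$. The complement of $\OO^\circ$ is therefore the zero set of a nonzero analytic function on the connected manifold $\OO_\lambda$, and $\OO^\circ$ is open and of full measure.

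We recall the flows of the integer rows, following \cite{GS}. On $\OO'$, the gradient of $X_j^{(k)}$ is $\Pi_+-\Pi_-$, where $\Pi_\pm$ is the spectral projection of $\pi_k(M)$ for the eigenvalue $\pm X_j^{(k)}$. Its flow is conjugation by $\exp(i\tau(\Pi_+-\Pi_-))$, which is $2\pi$-periodic. For fixed $k$, these elements generate the centraliser of $\pi_k(M)$ in $U_k(\H)$. The rows $1,\dots,n-1$ thus define an action of $\T=(\R/2\pi\Z)^{n(n-1)/2}$ on $\OO'$.

This action is free. Suppose that an element of $\T$ fixes $M$, and let $k$ be the smallest row on which it is nontrivial. The rows above $k$ do not move $\pi_{k+1}(M)$. So some $h\ne1$ in the centraliser of $\pi_k(M)$ satisfies $hV=V$, where $V$ is the upper right $2k\times2$ block of $\pi_{k+1}(M)$. An eigenvector $\psi$ of $\pi_k(M)$ with $h\psi\ne\psi$ then satisfies $V^*\psi=0$. It yields an eigenvector of $\pi_{k+1}(M)$ with the same eigenvalue, which is excluded on $\OO'$.

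We write a vector of $\R^{n^2}$ in blocks as $c=(\tau^n,\tau^{n-1},\dots,\tau^1,\kappa)$, with $\tau^k\in\R^k$, and attach to it the Hamiltonian
$$H_c=\sum_{j\le k\le n}\tau_j^kX_j^{(k-\frac12)}+\sum_{j\le k<n}\kappa_j^kX_j^{(k)}.$$
We call $c$ a period at $M$ if the flow of $H_c$ at time $1$ fixes $M$. The periods at $M$ form a group $\Lambda_M$.

\begin{lem}\label{lattice}
The map $\X:\OO^\circ\to\mathcal B$ is a proper submersion. For $M\in\OO^\circ$, the group $\Lambda_M$ is a lattice whose covolume is an integer multiple of $(2\pi)^{n^2}$. If the covolume is $(2\pi)^{n^2}$, then every element of $2\pi\Z^n$ is the block $\tau^n$ of some period.
\end{lem}

\begin{proof}
The first nonzero block of a period has its entries in $2\pi\Z$. If this block is $\kappa$, this is the freeness of the action of $\T$. If it is $\tau^k$, we apply Lemma \ref{winding} to $\pi_k(M)$, which is not moved by the rows $X^{(l)}$ with $l\ge k$.

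If the vector field of $H_c$ vanishes at $M$, all real multiples of $c$ are periods, so $c=0$. Hence $\X$ is a submersion on $\OO^\circ$. It is proper because $\OO_\lambda$ is compact. The fibres have dimension $n^2$, so $\R^{n^2}$ acts transitively on each of their connected components, and $\Lambda_M$ is a lattice.

The projection of $\Lambda_M$ on the first block is a subgroup of $2\pi\Z^n$ which spans $\R^n$, so it has finite index. Its kernel is a lattice in the remaining blocks, to which the same argument applies. The covolume of $\Lambda_M$ is $(2\pi)^{n^2}$ times the product of the indices obtained in this way.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Point $(ii)$ is Lemma \ref{period} when $\pi_k(M)$ is separated. It extends to all of $\PP_n$ by density and continuity.

We prove $(i)$ first for regular $\lambda$. Let $\omega$ be the symplectic form of $\OO_\lambda$ and $\mathcal L=|(\omega/2\pi)^{n^2}|/(n^2)!$ the Liouville measure. It is invariant, and its total mass is $d_n(\lambda)$ by the classical formula for the volume of a coadjoint orbit \cite[\S7.5]{BGV}. Our normalisation is the one of that formula, since $M_{2k-1,2k-1}$ generates the $k$-th circle of the diagonal torus with parameter in $\R/2\pi\Z$. So $\mathcal L$ is $d_n(\lambda)$ times the orbit measure.

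By the Arnold--Liouville theorem \cite{Du}, $(2\pi)^{n^2}\mathcal L$ is locally on $\OO^\circ$ the Lebesgue measure in the coordinates formed by the entries of $\X$ and the times of their flows. As $\OO^\circ$ has full measure, the image of $\mathcal L$ by $\X$ is carried by $\mathcal B$, with density
$$\delta(b)=(2\pi)^{-n^2}\sum\operatorname{covol}(\Lambda_M).$$
The sum has one term for each connected component of the fibre over $b$, and $M$ is any point of that component. The function $\delta$ is continuous, because $\X$ is a proper submersion. It is integer valued by Lemma \ref{lattice}. So it is locally constant.

Fix the integer rows $x$ of a point of $\mathcal B$. The points of $\mathcal B$ with these integer rows form the interior of $Q(x)$, which is connected. So $\delta$ takes a single value $\delta(x)$ on them, and the image of $\mathcal L$ by $X$ has density $\delta(x)\vol Q(x)$. By Theorem \ref{def}, this density is $\vol Q(x)$. Therefore $\delta=1$ almost everywhere, and then
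\begin{equation}\label{one}
\delta=1\quad\text{everywhere on }\mathcal B.
\end{equation}
This proves $(i)$ for regular $\lambda$.

Now let $f$ be a bounded continuous function of an array. Let $\bar f(x)$ be its average over $Q(x)$ for the product of the uniform laws on the sides, a side of length zero carrying a Dirac mass. The function $\bar f$ is continuous. For regular $\lambda$ we have proved that
$$\E\big[f(\X(U\Omega(\lambda)U^*))\big]=\E\big[\bar f(X(U\Omega(\lambda)U^*))\big].$$
Both sides are continuous in $\lambda$, so the identity holds on all of $\CC_n$. By Theorem \ref{def}, the right side is the mean of $\bar f$ under the uniform measure on $GT_n(\lambda)$. By Fubini's theorem in the affine hull of the polytope, this is also the mean of $f$. So $\X$ is uniform. Finally, $\X(\OO_\lambda)$ is closed and has full measure in $GT_n(\lambda)$, so it is the whole polytope. \qed

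\subsection{Proof of Theorem \ref{action}}
By (\ref{one}), each fibre over $\mathcal B$ is connected and its period lattice has covolume $(2\pi)^{n^2}$. The integer rows have $2\pi$-periodic flows. It is thus enough to prove that the time $2\pi$ map $\varphi$ of $X_j^{(k-\frac12)}$ is the identity on $\OO^\circ$, since the lattice then contains $2\pi\Z^{n^2}$ and must be equal to it.

We first show that $\varphi(M)\in\T\cdot M$ for $M\in\OO^\circ$. Suppose that $k=n$. By Lemma \ref{lattice}, there is a period whose block $\tau^n$ is $2\pi$ times the $j$-th basis vector. Its other blocks define a function of $\pi_{n-1}(M)$, so $\varphi(M)=hMh^*$ with $h\in U_{n-1}(\H)$. As $\varphi$ fixes $\pi_{n-1}(M)$, the element $h$ centralises this minor, and $\varphi(M)\in\T\cdot M$. If $k<n$, we apply this to the orbit of $\pi_k(M)$. We get $t\in\T$, involving only rows below $k$, such that $\pi_k(\varphi(M))=\pi_k(t\cdot M)$. Both $\varphi(M)$ and $t\cdot M$ are conjugate to $M$ under $U_k(\H)$. They thus differ by an element which centralises their common minor, that is, by a flow of the row $k$.

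We can therefore write $\varphi(M)=t\cdot M$ with a unique $t\in\T$. It depends smoothly on $M$ because $\T$ acts freely. It depends only on $b=\X(M)$ because the flows commute and act transitively on the fibre. Let $(\kappa_i(b))$ be local lifts of its coordinates, and let $x_i$ be the corresponding entries of the integer rows. The form
$$2\pi\,dx_j^{(k-\frac12)}-\sum_i\kappa_i\,dx_i$$
is a smooth local section of the bundle of periods over $\mathcal B$. Such sections are closed \cite{Du}, so $\sum_id\kappa_i\wedge dx_i=0$. Hence the $\kappa_i$ do not depend on the half-integer rows, and $t$ is constant on the interior of each box $Q(x)$.

To find this constant, keep $x$ fixed and let $x_j^{(k-\frac12)}$ tend to $a_j^k$ inside the box. A sequence of matrices in the corresponding fibres has a limit point $M_\infty$. It lies in $\OO'$ because $X(M_\infty)=x$, and $\varphi(M_\infty)=t\cdot M_\infty$ by continuity. On $\OO'$, the function $X_j^{(k-\frac12)}-a_j^k$ is analytic and nonnegative. It vanishes at $M_\infty$, so its flow fixes $M_\infty$. Moreover $a_j^k$ is locally either zero or an entry of an integer row, so its flow is $2\pi$-periodic. It follows that $\varphi(M_\infty)=M_\infty$. The action of $\T$ on $\OO'$ is free, so $t$ is the identity. \qed

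\section{Concluding remarks}

\subsection{The walls}
Theorem \ref{main} holds on every orbit. Theorem \ref{action} concerns regular orbits, and leaves out the hyperplanes $x_{j+1}^{(k)}=x_j^{(k-1)}$. The map $\X$ is continuous across them, but we do not claim that it is smooth there. On this point the non-explicit construction of \cite{HL} gives more, since its torus acts on a connected open set.

\subsection{Quantisation}
Theorem \ref{action} suggests that the joint eigenvectors of the algebra of \cite{MY,RZ} are labelled, for large highest weights, by Bohr--Sommerfeld conditions on the integrals of Definition \ref{half}. We have not proved this, and we do not know whether such a labelling would agree with the one obtained in \cite{RZ} by deformation.

\end{document}
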